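# A short proof of Oronzio's mass–capacity and area–capacity inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Oronzio's inequalities between mass, capacity and area in asymptotically flat 3-manifolds of nonnegative scalar curvature, including the equality cases. The main simplification is at infinity. Conservation of the flux of the capacitary potential, averaged over coordinate spheres and differentiated once, produces the defining integral of the ADM mass. The Hawking mass, the Willmore inequality and the curvature asymptotics of level sets are not needed. The rest follows from one divergence identity, applied to the potential $u$ and to $-u$.

## 1. The theorem, earlier proofs, and what is new

Let $(M,g)$ be a complete, connected Riemannian 3-manifold with compact, connected boundary $\Sigma$ and scalar curvature $R\ge0$. Assume that the complement of a compact set is diffeomorphic to $\mathbb R^3$ minus a ball, and that in these coordinates
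$$g_{ij}=\delta_{ij}+O_2(r^{-\tau}),\qquad r=|x|,\quad \tau>\tfrac12 .$$
Here $f=O_k(r^{p})$ means $|\partial^jf|=O(r^{p-j})$ for $0\le j\le k$. Put $n=x/r$, and let $d\sigma_0$ be the Euclidean area element of $S_r=\{|x|=r\}$. The ADM mass (see [2]) is
$$m=\lim_{r\to\infty}m(r)\in(-\infty,\infty],\qquad m(r)=\frac1{16\pi}\int_{S_r}(\partial_jg_{ij}-\partial_ig_{jj})\,n_i\,d\sigma_0 .$$

Let $u$ be the harmonic function with $u=0$ on $\Sigma$ and $u\to1$ at infinity. Write
$$W=|\nabla u|,\qquad \Sigma_t=\{u=t\},\qquad C=\frac1{4\pi}\int_\Sigma W ,$$
so that $C$ is the capacity of $\Sigma$. Let $H$ be the mean curvature of the level sets with respect to $\nu=\nabla u/W$. By *Schwarzschild* we mean $\big(\{r\ge m/2\},(1+\frac m{2r})^4\delta\big)$ with $m>0$.

**Theorem** (Oronzio [13]). *Assume $H_2(M,\Sigma;\mathbb Z)=0$.*

**(a)** *We have*
$$\frac mC\ \ge\ \frac54+\frac1{64\pi}\int_\Sigma H^2-\frac1{4\pi}\int_\Sigma\Big(W+\frac H4\Big)^2. \tag{1}$$

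**(b)** *Suppose that $H\le\alpha(1-4CW)$ on $\Sigma$ for some $\alpha\in\big(-\frac1{2C},\frac1{2C}\big]$. Then the right side of (1) is at least $1$, and*
$$m\ge C,\qquad |\Sigma|\ge16\pi C^2. \tag{2}$$
*More generally, $|\Sigma_t|\ge16\pi C^2(1-t^2)^{-2}$ for every regular value $t$.*

**(c)** *Equality holds in (1) if and only if $(M,g)$ is isometric to Schwarzschild. Under the hypothesis of (b), the same is true of each inequality in (2).*

### Earlier work

For minimal boundary, the two inequalities in (2) are due to Bray [3] and to Bray–Miao [4]. They used the positive mass theorem and weak inverse mean curvature flow, respectively. Oronzio used level sets of harmonic functions, the method of Stern [14] and Agostiniani–Mazzieri–Oronzio [1].

Miao [12] independently proved a family of inequalities that imply (1) and (2). He first treated the Euclidean model and then made a conformal change. Hirsch–Miao–Tam [7] unified the monotone quantities of the Euclidean model through a divergence identity. Xia–Yin–Zhou [15] and Mazurowski–Yao [10] found two monotone quantities for the Schwarzschild model, also for $p$-harmonic functions, by solving ODE systems. Chen–Fu [5] recently reproved and extended Oronzio's theorem following Miao's strategy.

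### What is new

The theorem and the level-set method are not new, and neither are the two monotone quantities $\Phi_\pm$ below. Up to reparametrization, $C\Phi_+$ is Oronzio's function $F$, and $\Phi_-$ appears in [15, 10, 5]. The plan of comparing two such quantities at $\Sigma$ and at infinity is used in [15, 10]. Our contribution is a simpler argument for each of the following steps.

1. **The limit at infinity (Section 4).** This is the main point.
   - In [13] one expands $H^2\,d\sigma$ on the level sets as in Huisken–Ilmanen [8]. One then invokes the Euclidean Willmore inequality and Bartnik's theorem on general exhaustions. The outcome is an upper bound for the limit.
   - In [12, Theorem 2.1] exact limits are obtained from the convergence of the Hawking mass on nearly round surfaces, assuming decay of three derivatives of $g$.
   - Here the exact limit follows by elimination from three linear relations between functions of $r$, namely (11)–(13). None of the results just mentioned is used, and no extra decay or integrability is assumed.

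2. **Monotonicity (Section 3).** The second monotone quantity is the first with $u$ replaced by $-u$. So one computation and one application of Fatou's lemma prove both monotonicities. This replaces the second monotonicity formula of [13] and its Sobolev regularity argument. We need no conformal change, no evolution equations, and no estimate on the size of the critical set.

3. **Topology (Section 2).** A single exact sequence replaces the case analysis in the appendix of [13]. As there, orientability is not assumed.

Two ideas related to item 1 should be credited. Mazurowski–Yao [11] linearize a twice-integrated level-set functional at infinity to study the mass of continuous metrics on $\mathbb R^3$. Formula (13) is a linearized form of the coordinate-sphere mass formula of Fan–Shi–Tam [6]. We do not use either result.

## 2. Preliminaries

We use the following standard facts about $u$.

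- By the maximum principle and Hopf's lemma, $u:M\to[0,1)$ is proper, $\Sigma_0=\Sigma$, and $0$ is a regular value.
- By the divergence theorem, the flux of $\nabla u$ through every large coordinate sphere and every regular level set is $4\pi C$. In particular,
$$\int_{\Sigma_t}W=4\pi C. \tag{3}$$
- There is $\beta$ with $\frac12<\beta<\min(\tau,1)$ such that
$$u=1-C/r+O_2(r^{-1-\beta}). \tag{4}$$

The expansion (4) is [9, Lemma A.2], and it is also the starting point of [12, 13, 5]. It comes from linear elliptic theory on the end and uses only the decay of $g$. It shows that every $t$ close to $1$ is a regular value.

**Lemma 1.** *$M$ is orientable, and every regular level set $\Sigma_t$ is connected.*

*Proof.* Let $N=M\cup\{\infty\}$, a compact 3-manifold with boundary $\Sigma$, and use integer coefficients. By excision, $H_3(N,M)=\mathbb Z$ and $H_2(N,M)=0$. The exact sequence of the triple $(N,M,\Sigma)$ therefore reads
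$$H_3(N,\Sigma)\to\mathbb Z\to H_2(M,\Sigma)\to H_2(N,\Sigma)\to0 ,$$
and its middle term vanishes by hypothesis. Hence $H_3(N,\Sigma)\ne0$, so $N$ is orientable. Lefschetz duality then gives $H^1(N)\cong H_2(N,\Sigma)=0$.

Set $u(\infty)=1$ and let $t\in(0,1)$ be a regular value. The domains $\{u\le t\}$ and $\{u\ge t\}$ of $N$ are connected. Indeed, on a component containing neither $\Sigma$ nor $\infty$, the maximum principle would give $u\equiv t$, which is impossible for regular $t$. The Mayer–Vietoris sequence now embeds $\widetilde H^0(\Sigma_t)$ in $H^1(N)=0$. ∎

## 3. One vector field, used twice

Let $v=u$ or $v=-u$. In both cases $v$ is harmonic, $|v|<1$ and $|\nabla v|=W$. Define
$$q=\frac{2v}{1-v^2},\qquad \varphi=\frac1{(1-v)^2},\qquad \psi=\frac{4v-2}{(1-v)^3(1+v)},\qquad \theta=\frac{1+v}{2C(1-v)} .$$
Differentiating in $v$ gives
$$\varphi'+\psi=3q\varphi,\qquad \psi'=3q^2\varphi,\qquad \theta'=\varphi/C .$$
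So for any smooth function $f$, the vector field $X[f]=\varphi\nabla f+(\psi f+\theta)\nabla v$ satisfies
$$\operatorname{div}X[f]=\varphi\,\Big(\Delta f+3q\langle\nabla f,\nabla v\rangle+3q^2W^2f+\frac{W^2}C\Big). \tag{5}$$

On $\{W>0\}$, let $X_\pm$ be the field $X[W]$ for $v=\pm u$. (The field $CX_+$ is the one used in [13].) For regular values $t$, put
$$\Phi_\pm(t)=\int_{\Sigma_t}\langle X_\pm,\nu\rangle .$$
As in [5], define
$$T=\nabla^2v+q\,(3\,dv\otimes dv-W^2g),\qquad E=\frac{|T|^2}{2W}+\frac{RW}2\ \ge0 ,$$
with $E=0$ where $W=0$. Replacing $v$ by $-v$ changes only the sign of $T$, so $E$ is the same in both cases.

**Lemma 2.** *For regular values $s<t$,*
$$\Phi_\pm(t)-\Phi_\pm(s)\ \ge\ \int_{\{s<u<t\}}\frac{E}{(1\mp u)^2}. \tag{6}$$

*Proof.* First work on $\{W>0\}$. Let $h$ and $K$ be the second fundamental form and the Gauss curvature of the level sets. The tangential part of $\nabla^2u$ is $Wh$, and its mixed part is the tangential gradient of $W$. Its normal component is $\partial_\nu W=-HW$, because $\Delta u=0$. This decomposition, the Gauss equation and Bochner's formula give, respectively,
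$$\begin{aligned}
W^2(H^2-|h|^2)&=2|\nabla W|^2-|\nabla^2u|^2,\\
2\operatorname{Ric}(\nu,\nu)&=R-2K+H^2-|h|^2,\\
W\Delta W&=|\nabla^2u|^2-|\nabla W|^2+W^2\operatorname{Ric}(\nu,\nu).
\end{aligned}$$
Together they yield Stern's identity [14],
$$2W\Delta W=|\nabla^2u|^2+W^2(R-2K).$$
Expanding the square gives
$$|T|^2=|\nabla^2u|^2+6qW\langle\nabla W,\nabla v\rangle+6q^2W^4 .$$
Hence (5) with $f=W$ becomes
$$\operatorname{div}X_\pm=\varphi\,\Big(E+W\Big(\frac WC-K\Big)\Big). \tag{7}$$

To pass through critical points, use Stern's regularization $W_\varepsilon=\sqrt{W^2+\varepsilon}$. Since $|\nabla W_\varepsilon|\le|\nabla^2u|$, Bochner's formula gives
$$\Delta W_\varepsilon=\frac{|\nabla^2u|^2-|\nabla W_\varepsilon|^2+\operatorname{Ric}(\nabla u,\nabla u)}{W_\varepsilon}\ge-|{\operatorname{Ric}}|\,W .$$
So by (5), $\operatorname{div}X[W_\varepsilon]\ge-cW$ on the compact set $\Omega=\{s\le u\le t\}$, with $c$ independent of $\varepsilon$. In particular this divergence is nonnegative where $W=0$. Elsewhere it converges to $\operatorname{div}X_\pm$. Since $W>0$ on $\partial\Omega$, the divergence theorem and Fatou's lemma give
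$$\Phi_\pm(t)-\Phi_\pm(s)=\lim_{\varepsilon\to0}\int_\Omega\operatorname{div}X[W_\varepsilon]\ \ge\int_{\Omega\cap\{W>0\}}\operatorname{div}X_\pm .$$

The last integrand is at least $-cW$, so the coarea formula applies. By (7), the last integral equals
$$\int_s^t\frac{dy}{(1\mp y)^2}\int_{\Sigma_y}\Big(\frac EW+\frac WC-K\Big).$$
Almost every $y$ is regular, by Sard's theorem. For such $y$, (3), Lemma 1 and Gauss–Bonnet give
$$\int_{\Sigma_y}\Big(\frac WC-K\Big)=4\pi-2\pi\chi(\Sigma_y)\ge0 .$$
The remaining term is the right side of (6). ∎

## 4. The limit at infinity

Put
$$\rho=\frac C{1-u},\qquad w=|\nabla\rho|=\frac{CW}{(1-u)^2},\qquad z=\rho-r,\qquad\gamma=g-\delta .$$
By (4) and the decay of $g$,
$$\gamma,\quad z/r,\quad \partial z,\quad w-1\qquad\text{are all }\ O_1(r^{-\beta}). \tag{8}$$
A bar denotes the Euclidean mean over $S_r$, and a prime now denotes $d/dr$. For a function $f$ and a Euclidean vector field $Y$,
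$$\overline{\partial_rf}=\bar f\,',\qquad \overline{\partial_jY_j}=r^{-2}\big(r^2\,\overline{Y\cdot n}\big)' . \tag{9}$$
The second formula is the divergence theorem on a shell.

**Lemma 3.** *The function $\omega=\overline{w-1}$ satisfies*
$$r\omega'-\omega=\frac{2m(r)}r+O(r^{-2\beta}). \tag{10}$$

*Proof.* Let $a=\overline{\gamma(n,n)}$ and $b=\overline{\gamma_{jj}}-a$. Write $\approx$ for equality up to $O_1(r^{-2\beta})$. Below we expand smooth functions of $(n,\gamma,z/r,\partial z)$ to first order in the last three arguments. By (8), the Taylor remainders are $O_1(r^{-2\beta})$.

*The definition of $w$.* Since $w^2=g^{ij}(n_i+\partial_iz)(n_j+\partial_jz)$, we have $w\approx1+\partial_rz-\frac12\gamma(n,n)$. Taking means,
$$\omega\approx\bar z'-\frac a2. \tag{11}$$

*Conservation of flux.* The flux of $\nabla u=C\rho^{-2}\nabla\rho$ through $S_r$ is $4\pi C$. That is,
$$1=\overline{(r/\rho)^2\,\sqrt{\det g}\;g^{ij}n_i\,\partial_j\rho}\ \approx\ 1-\frac{2\bar z}r+\frac{a+b}2-a+\bar z' .$$
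By (11), this says
$$\omega\approx\frac{2\bar z}r-\frac b2. \tag{12}$$

*The definition of mass.* Since $\partial_jn_i=(\delta_{ij}-n_in_j)/r$,
$$(\partial_jg_{ij}-\partial_ig_{jj})\,n_i=\partial_j(\gamma_{ij}n_i)-\frac{\gamma_{jj}-\gamma(n,n)}r-\partial_r\gamma_{jj}.$$
The mean of the left side is $4m(r)/r^2$. By (9), the mean of the right side is $(a'+2a/r)-b/r-(a+b)'$. Thus
$$\frac{2m(r)}r=a-\frac{(rb)'}2. \tag{13}$$

Now multiply (12) by $r$, differentiate, and use (11) and (13). Up to errors $O(r^{-2\beta})$,
$$r\omega'+\omega\ =\ 2\bar z'-\frac{(rb)'}2\ =\ 2\omega+a-\frac{(rb)'}2\ =\ 2\omega+\frac{2m(r)}r .$$
This is (10). ∎

**Lemma 4.** *As $t\to1$, we have $\Phi_-(t)\to0$ and $\Phi_+(t)\to8\pi(m/C-1)$.*

*Proof.* By (4), $1-u\sim C/r$, $W\sim C/r^2$ and $|\nabla W|=O(r^{-3})$. For $v=-u$ it follows that $\varphi=O(1)$ and $\psi W+\theta=O(1/r)$. Hence $|X_-|=O(W/r)$, and (3) gives $\Phi_-(t)\to0$.

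For $v=u$, substitute $C\varphi\nabla W=\nabla w-2w\nabla\rho/\rho$ and $\nabla u=(1-u)\nabla\rho/\rho$ in the definition of $X_+$:
$$\begin{aligned}
CX_+&=\nabla w+\Big(\frac{1+u}2-\frac{4-2u}{1+u}\,w\Big)\frac{\nabla\rho}\rho\\
&=\nabla w-(w-1)\frac{\nabla\rho}\rho-C\Big(\frac12+\frac{3w}{1+u}\Big)\frac{\nabla\rho}{\rho^2}.
\end{aligned}$$
By (8) and $\beta<1$, we get $|X_+|=O(r^{-1-\beta})$ and
$$C\,dr(X_+)\sqrt{\det g}=\partial_rw-\frac{w-1}r-\frac{2C}{r^2}+O(r^{-1-2\beta}).$$
Integrate this against $d\sigma_0$ and apply Lemma 3. The flux $P(r)$ of $X_+$ through $S_r$ satisfies
$$C\,P(r)=8\pi\big(m(r)-C\big)+O(r^{1-2\beta}).$$
Since $\beta>\frac12$, we conclude that $P(r)\to8\pi(m/C-1)$.

It remains to pass from coordinate spheres to level sets. Fix a smooth $\eta\ge0$ supported in $(1,2)$ with $\int\eta=1$, and let $\eta_L(s)=\eta(s/L)/L$. For large $L$, the coarea formula gives
$$\int\eta_L(s)\,\big[\Phi_+(1-C/s)-P(s)\big]\,ds=\int_M\big(\eta_L(\rho)\,d\rho-\eta_L(r)\,dr\big)(X_+).$$
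By (8), the one-form on the right is $O(L^{-1-\beta})$. It is supported in $\{L/2\le r\le3L\}$, which has volume $O(L^3)$ and on which $|X_+|=O(L^{-1-\beta})$. So the right side is $O(L^{1-2\beta})$ and tends to $0$.

By Lemma 2, $\Phi_+$ has a limit in $(-\infty,\infty]$. The $\eta_L$-averages of $\Phi_+(1-C/s)$ and of $P(s)$ converge to the respective limits, so these limits are equal. This argument includes the case $m=\infty$. ∎

## 5. Proof of the theorem

Lemmas 2 and 4 give
$$8\pi\Big(\frac mC-1\Big)-\Phi_+(0)\ \ge\int_M\frac E{(1-u)^2},\qquad\quad -\Phi_-(0)\ \ge\int_M\frac E{(1+u)^2}. \tag{14}$$
Using $\partial_\nu W=-HW$ and (3) in the definition of $\Phi_\pm$, we find
$$(1\mp t)^2\,\Phi_\pm(t)=\pm D(t)-A(t), \tag{15}$$
where
$$D(t)=2\pi(1-t^2)-\frac2{1-t^2}\int_{\Sigma_t}W^2,\qquad A(t)=\int_{\Sigma_t}\Big(HW-\frac{4t\,W^2}{1-t^2}\Big).$$

**Part (a).** Expanding the square, the right side of (1) equals
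$$\frac54-\frac1{4\pi}\int_\Sigma W^2-\frac1{8\pi}\int_\Sigma HW=1+\frac{\Phi_+(0)}{8\pi}.$$
So (1) follows from the first inequality in (14).

**Part (b).** Let $\lambda=2C\alpha\in(-1,1]$. Multiplying the hypothesis by $W$ and integrating over $\Sigma$ gives $A(0)\le\lambda D(0)$. The second inequality in (14) then gives
$$0\le D(0)+A(0)\le(1+\lambda)D(0).$$
Hence $D(0)\ge0$, and therefore
$$\Phi_+(0)=D(0)-A(0)\ge(1-\lambda)D(0)\ge0 .$$
Thus the right side of (1) is at least $1$, and $m\ge C$.

By Lemmas 2 and 4, $\Phi_+(t)\ge0\ge\Phi_-(t)$ for every regular value $t$. So (15) gives
$$2D(t)=(1-t)^2\Phi_+(t)-(1+t)^2\Phi_-(t)\ge0, \tag{16}$$
that is, $\int_{\Sigma_t}W^2\le\pi(1-t^2)^2$. By (3) and the Cauchy–Schwarz inequality,
$$(4\pi C)^2\le|\Sigma_t|\int_{\Sigma_t}W^2\le\pi(1-t^2)^2\,|\Sigma_t| . \tag{17}$$
This is the area bound.

**Part (c).** Each equality forces $E\equiv0$:

- Equality in (1) makes the first integral in (14) vanish.
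- Under the hypothesis of (b), $m=C$ forces equality in (1).
- Under the hypothesis of (b), $|\Sigma|=16\pi C^2$ gives $D(0)=0$ by (17). Then $\Phi_-(0)=0$ by (16), so the second integral in (14) vanishes.

Hence $T=0$ on $\{W>0\}$. Take $v=u$. The equation $T(\nabla u,\cdot)=0$ reads $dW=-2qW\,du$. So the continuous function $W/(1-u^2)^2$ is locally constant where it is positive. It is therefore constant on the connected manifold $M$. Evaluating it at infinity by (4), we get
$$W=\frac{(1-u^2)^2}{4C}. \tag{18}$$

In particular $u$ has no critical points. The flow of $\nabla u/W^2$ identifies $M$ with $[0,1)\times\Sigma$, with metric $g=W^{-2}du^2+g_u$. The tangential part of $T=0$ says $h=qWg_u$. So $\partial_ug_u=2h/W=2q\,g_u$, which gives $g_u=(1-u^2)^{-2}g_0$.

Substituting (18) in the definition of $X_+$ gives $X_+=0$. Then (7) gives $K=W/C$, which equals $1/(4C^2)$ on $\Sigma$. Since $\Sigma$ is closed, connected and orientable, it is a round sphere of radius $2C$. Therefore
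$$g=\frac{16C^2\,du^2}{(1-u^2)^4}+\frac{4C^2\,g_{S^2}}{(1-u^2)^2}=\Big(1+\frac C{2s}\Big)^4\big(ds^2+s^2g_{S^2}\big),\qquad s=\frac C2\cdot\frac{1+u}{1-u}\in\Big[\frac C2,\infty\Big).$$
This is Schwarzschild of mass $C$.

Conversely, on Schwarzschild $u=(2r-m)/(2r+m)$ and $C=m$. On $\Sigma$ we have $H=0$, $W=1/(4m)$ and $|\Sigma|=16\pi m^2$. So equality holds in (1) and (2). ∎

**Remark.** Two known refinements need no further work. The bracket in (5) is the same for $v=u$ and $v=-u$, and $(1-u)^{-2}-(1+u)^{-2}\ge0$. So the proof of Lemma 2 applies unchanged to $X_+-X_-$, and $\Phi_+-\Phi_-$ is nondecreasing. By Lemma 4,
$$D(0)\le4\pi\Big(\frac mC-1\Big),\qquad\text{that is,}\qquad \frac mC\ge\frac32-\frac1{2\pi}\int_\Sigma W^2 .$$
This is one of Miao's inequalities [12]. The proof of $D(0)\ge0$ used only $\lambda>-1$. Hence (2) holds for every $\alpha>-1/(2C)$, as shown by Chen–Fu [5, Theorem 1.3].
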